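\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\T}{\mathsf T}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\y}{\mathbf y}
\newcommand{\g}{\mathbf g}
\newcommand{\e}{\mathbf e}

\begin{document}
\title{\bf Spectral extrema in arbitrary minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the problem of maximizing the spectral radius over the $n$-vertex graphs in an arbitrary proper minor-closed class of unbounded degree. Zhai, Fang and Lin posed this problem and showed that for large $n$ every extremal graph is the join of a clique and a graph $F$ of bounded degree. Until now $F$ has been identified only for special classes, such as planar graphs, graphs of fixed Euler genus, and graphs excluding a complete multipartite minor. We prove that $F$ always arises from a bounded graph either by adding repeated components and cycles, or by subdividing a few edges equally often. The complete list of extremal graphs is eventually periodic in $n$, and an algorithm computes it from the excluded minors.

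Periodicity persists under every side condition expressible in counting monadic second-order logic that preserves the leading term of the maximum. In contrast, we show that the corresponding problem for finitely many excluded subdivisions is algorithmically unsolvable.
\end{abstract}

\section{Introduction}

Many natural classes of graphs, including the graphs embeddable on a given surface, are closed under taking minors. By the theorem of Robertson and Seymour \cite{RS}, each such class is described by finitely many excluded minors. A basic question of spectral extremal graph theory is how this finite description determines the graphs of largest spectral radius in the class.

Let $\rho(G)$ be the largest adjacency eigenvalue of a graph $G$. For a class $\G$, put
\[
spex(n,\G)=\max\{\rho(G):G\in\G,\ |G|=n\},
\]
and let $SPEX(n,\G)$ be the family of graphs attaining this maximum. We write $G\nabla H$ for the join of $G$ and $H$, and $w^{(\ell)}(G)$ for the number of walks of length $\ell$ in $G$.

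Boots and Royle \cite{BR} and Cao and Vince \cite{CV} conjectured that $K_2\nabla P_{n-2}$ is the extremal planar graph for $n\ge9$. Tait and Tobin \cite{TT} proved this for large $n$, and Liu, Ning and Wang \cite{LNW} proved it in full. For other surfaces, bounds were given by Hong \cite{Hong} and by Ellingham and Zha \cite{EZ}. Recently, Zhai, Fang and Lin \cite{ZFL2} found the extremal graph for each fixed Euler genus and large $n$. It is the join of $K_2$ and an explicit base graph carrying two pendant paths of almost equal length. In a parallel line of work, Nikiforov \cite{Nik}, Tait \cite{Tait}, and Zhai and Lin \cite{ZL} treated complete and complete bipartite excluded minors.

The problem for an arbitrary family of excluded minors is Problem 1.1 of Zhai, Fang and Lin \cite{ZFL1}. As in their paper, we consider classes that contain all stars; the remaining classes have bounded degree, and hence bounded spectral radius. Let $s\ge1$ be the largest integer such that the class contains $K_{s,m}$ for all $m$. They proved that every large extremal graph has the form $K_s\nabla F$, which determines $spex(n,\G)$ up to an additive constant. They also showed that $F$ is saturated with respect to an associated family of minors, and edge-extremal if these minors are connected. From this they identified $F$ for complete multipartite excluded minors and several other families. The structure of $F$ in general has remained open.

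Our main result describes $F$ for every class. It uses the following families.

\begin{definition}\label{def:pattern}
A \emph{pattern} with base graph $F_0$ is a family of one of two types.

{\rm(I)} Fix connected graphs $B_1,\ldots,B_r$, where $r\ge0$, such that $w^{(\ell)}(B_i)/|B_i|$ is independent of $i$ for every $\ell$. Fix $j\in\{0,1,\ldots,\infty\}$, with $j=0$ unless every $B_i$ is a cycle. The pattern consists of all disjoint unions of $F_0$ (which may be empty), any number of copies of each $B_i$, and at most $j$ further cycles of arbitrary lengths.

{\rm(II)} Fix distinct edges $e_1,\ldots,e_k$ of $F_0$, where either $k=1$ or every $e_i$ is a pendant edge. The pattern consists of the graphs obtained by subdividing all these edges the same number of times.
\end{definition}

\begin{thm}\label{thm:main}
Let $\G$ be a proper minor-closed class containing all stars, and let $s$ be as above. There are integers $q,n_0$ and finite unions of patterns $\F_0,\ldots,\F_{q-1}$ such that
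\[
SPEX(n,\G)=\{K_s\nabla F:\ F\in\F_i,\ |F|=n-s\}
\]
whenever $n\ge n_0$ and $n\equiv i\pmod q$. Moreover, there is an algorithm that computes $q$, $n_0$ and these patterns from the excluded minors of $\G$.
\end{thm}

\begin{remark}
Both types are needed. Type {\rm(I)} occurs for complete multipartite excluded minors, with $j=\infty$ for $K_{3,1,\ldots,1}$ {\rm\cite{ZFL1}}. Type {\rm(II)} occurs for planar graphs with $k=1$, and for positive Euler genus with $k=2$ {\rm\cite{ZFL2}}. Orders below $n_0$ can be searched exhaustively, so one finite computation gives $SPEX(n,\G)$ for all $n$. We make no claim that this computation is efficient.
\end{remark}

Many papers impose a further condition, such as a forbidden subgraph, on planar or outerplanar graphs; see \cite{WHL,YL} and the references there. Our second theorem treats such conditions simultaneously. Call a class \emph{definable} if it is defined by a sentence of counting monadic second-order logic. Examples include every minor-closed class and the classes given by excluding a subgraph, an induced subgraph or a subdivision. So are the classes given by $k$-connectivity, $k$-colorability, Hamiltonicity, or a fixed diameter or minimum degree, and all Boolean combinations of these. A class is \emph{hereditary} if it is closed under deleting vertices.

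\begin{definition}
Fix a graph $G_0$, a set $L$ of $s$ of its vertices, distinct edges $e_1,\ldots,e_k$ of $G_0-L$ with $k\geq0$, positive integers $a_1,\ldots,a_k$, and a possibly empty graph $B$. Obtain $G_j$ from $G_0$ by subdividing each $e_i$ with $a_ij$ new vertices, adding $j$ disjoint copies of $B$, and joining all new vertices to $L$. We call $G_0,G_1,\ldots$ a \emph{linear sequence}.
\end{definition}

A graph of order $n$ with no $K_{s+1,t}$ minor has spectral radius at most $\sqrt{sn}+O(1)$ \cite{Tait}. A definable class of such graphs either falls short of this bound by a constant factor or has periodic extremal graphs.

\begin{thm}\label{thm:def}
Let $s\ge1$, and let $\G$ be a definable class of $K_{s+1,t}$-minor-free graphs. There are $\varepsilon>0$ and integers $q,n_0$ such that each residue class modulo $q$ satisfies one of the following.

{\rm(i)} For every $n\ge n_0$ in the residue class, all $n$-vertex graphs $G\in\G$ have $\rho(G)<(1-\varepsilon)\sqrt{sn}$.

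{\rm(ii)} A single linear sequence contains a member of $SPEX(n,\G)$ for every $n\ge n_0$ in the residue class.

\noindent If $\G$ is hereditary, all these data can be computed from $s$, $t$ and the defining sentence.
\end{thm}

We do not describe the extremal graphs in case (i). This case cannot occur if $\G$ contains every $K_{s,m}$. In particular, the next corollary applies to all classes in Theorem \ref{thm:main}.

\begin{cor}\label{cor:series}
On each residue class satisfying {\rm(ii)}, there is a convergent power series $\sum_{j\ge0}c_jw^j$ with rational coefficients such that
\[
spex(n,\G)=\sqrt{sn}+\sum_{j\ge0}c_j(sn)^{-j/2}+O(e^{-n}).
\]
\end{cor}

Graphs on a surface of Euler genus $\gamma$ have no $K_{3,2\gamma+3}$ minor. Taking $s=2$ gives the following.

\begin{cor}
Fix a closed surface $\Sigma$, orientable or not. Let $\mathbb H$ be a finite family of graphs, none of which is a subgraph of any $K_{2,m}$. Among the graphs on $\Sigma$ with no subgraph in $\mathbb H$, the maximum spectral radius is attained for all large orders by finitely many linear sequences, which can be computed from $\mathbb H$.
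\end{cor}

It is natural to ask whether minors can be replaced by subdivisions. Following work of Byrne, Desai and Tait \cite{BDT}, Sun, Wang and Yang \cite{SWY} proved that the extremal graphs for excluded subdivisions also have the form $K_s\nabla F$. Nevertheless, there is no algorithmic solution in this setting. Let $\mathbb H_{\rm sub}$ be the class of graphs containing no subdivision of a member of $\mathbb H$.

\begin{thm}\label{thm:undec}
No algorithm decides, given a finite family $\mathbb H$ of connected graphs and a positive integer $d$, whether
\[
spex(n,\mathbb H_{\rm sub})=\tfrac12\big(d+\sqrt{d^2+4n-4}\big)
\]
for infinitely many $n$.
\end{thm}

We build on the use of walk series by Zhang \cite{Zhang}, the absorption of vertices into a long path in \cite{ZFL1}, and the balancing of two pendant paths in \cite{ZFL2}. The last paper compares graphs by the first walk count in which they differ. This rule fails in general: for large $m$, the graph $K_s\nabla(m+1)K_{1,3}$ has fewer edges than $K_s\nabla(K_4\cup mP_4)$, but a larger spectral radius. Instead, we use pumping arguments to reduce to finitely many shapes, and we express the order of a graph of each shape as an exact function of its spectral radius. Comparing two spectral radii then becomes a statement of Presburger arithmetic.

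\section{Preliminaries}

Graphs are finite and simple. We write $|G|$, $e(G)$, $\Delta(G)$ and $A(G)$ for the order, size, maximum degree and adjacency matrix of $G$. The symbols $\one$ and $J$ denote all-one vectors and matrices, and $\e_u$ is a standard basis vector. Increasing $t$ if necessary, we always assume $t\ge3$.

\begin{lem}[Mader \cite{Mader}]\label{lem:mader}
For every graph $H$ there is a computable integer $D$ such that every graph with no subdivision of $H$ is $D$-degenerate. In particular, this holds for $H$-minor-free graphs.
\end{lem}

A $D$-degenerate graph $G$ has an orientation with all outdegrees at most $D$. The matrix of this orientation has row sums at most $D$ and column sums at most $\Delta(G)$. Hence
\begin{equation}\label{eq:deg}
\rho(G)\le2\sqrt{D\Delta(G)}.
\end{equation}
The next fact is well known; compare \cite{KW}.

\begin{lem}\label{lem:star}
A connected $K_{1,t}$-minor-free graph has at most $2t^3$ vertices of degree other than two.
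\end{lem}

\begin{proof}
The maximum degree is less than $t$, and every spanning tree has fewer than $t$ leaves. Take a maximal set $S$ of vertices of degree at least three with pairwise distances at least three. The edges at $S$ form a forest, which extends to a spanning tree with at least $|S|$ leaves. Thus $|S|<t$. Every vertex of degree at least three is within distance two of $S$, so there are at most $t^3$ such vertices. Fewer than $t$ vertices have degree at most one.
\end{proof}

For $x>\rho(F)$, define
\[
\varphi_F(x)=\one^\T(xI-A(F))^{-1}\one=\sum_{\ell\ge0}\frac{w^{(\ell)}(F)}{x^{\ell+1}}.
\]
This function is additive over components. If $\Delta(F)$ is bounded and $x$ is large, then
\begin{equation}\label{eq:walk}
\varphi_F(x)=\frac{|F|}{x}+\frac{2e(F)}{x^2}+O\Big(\frac{|F|}{x^3}\Big),
\end{equation}
and deleting one edge changes $\varphi_F(x)$ by $O(x^{-2})$.

In \emph{counting monadic second-order logic} one may quantify over vertices, edges, sets of vertices and sets of edges. One may test equality, incidence, membership, and the size of a set modulo a fixed integer.

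A \emph{$b$-piece} is a graph with a list of $b$ distinct, pairwise nonadjacent \emph{boundary} vertices. Its other vertices form its \emph{interior}. If $\Gamma$ is any graph with a list of $b$ distinct vertices, then $\Gamma\oplus Y$ is obtained by identifying them, in order, with the boundary of the $b$-piece $Y$. Given $\G$, two $b$-pieces $Y,Y'$ are \emph{equivalent} if, for all $\Gamma$, we have $\Gamma\oplus Y\in\G$ exactly when $\Gamma\oplus Y'\in\G$.

\begin{lem}[Courcelle \cite{Cour}]\label{lem:cour}
If $\G$ is definable, then the number of equivalence classes of $b$-pieces is finite. An upper bound for it can be computed from $b$ and the defining sentence.
\end{lem}

Replacing a piece by a smaller equivalent one is a standard technique; see \cite{ACPS}.

A subset of $\mathbb N^k$ is \emph{Presburger} if it is first-order definable in $(\mathbb N,+,<)$. A \emph{linear set} is a set $\mathbf v_0+\mathbb N\mathbf v_1+\cdots+\mathbb N\mathbf v_r$ with all $\mathbf v_i\in\mathbb N^k$. Its \emph{periods} are $\mathbf v_1,\ldots,\mathbf v_r$.

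\begin{lem}[Ginsburg and Spanier \cite{GS}]\label{lem:pres}
Every Presburger set is a finite union of linear sets, which can be computed from a defining formula. In particular, a Presburger subset of $\mathbb N$ is eventually periodic, with computable period and threshold.
\end{lem}

\section{A structural theorem}

Let $G$ be a graph with a specified set $L$ of $s$ vertices. Throughout, $F=G-L$, the set $R$ consists of the common neighbors of $L$, and $X=V(F)\setminus R$. If $G$ has no $K_{s+1,t}$ subgraph, then every vertex of $F$ has fewer than $t$ neighbors in $R$.

Let $C$ be the $L\times V(F)$ block of $A(G)$. For $x>\rho(F)$, put
\[
T_G(x)=A(G[L])+C(xI-A(F))^{-1}C^\T .
\]
The matrix $xI-T_G(x)$ is the Schur complement of the positive definite block $xI-A(F)$ in $xI-A(G)$. Therefore
\begin{equation}\label{eq:schur}
\operatorname{sign}\big(\rho(G)-x\big)=\operatorname{sign}\big(\lambda_{\max}(T_G(x))-x\big).
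\end{equation}

Our first lemma is a variant of the stability theorems in \cite{ZFL1,SWY}, under a weaker hypothesis on $\rho(G)$.

\begin{lem}\label{lem:stab}
Given $s,t,D$ and $0<\delta<1$, there is $\varepsilon>0$ with the following property for large $n$. If $G$ is a $D$-degenerate graph of order $n$ with no $K_{s+1,t}$ subgraph and $\rho(G)\ge(1-\varepsilon)\sqrt{sn}$, then $|X|\le\delta n$ for some $s$-set $L$.
\end{lem}

\begin{proof}
Put $\theta=\delta/(9s)$ and $\varepsilon=\theta/8$, and choose $\eta>0$ with $2\sqrt{D\eta}\le\theta/8$. The set $W$ of vertices of degree at least $\eta n$ has size at most $2D/\eta$. At most $t\binom{|W|}{s+1}$ vertices have more than $s$ neighbors in $W$. Let $G'$ be the bipartite graph between $W$ and those vertices outside $W$ that have at most $s$ neighbors in $W$. All but $O(1)$ edges of $G$ lie in $G'$ or in $G-W$. By \eqref{eq:deg}, we get $\rho(G')\ge(1-\theta/2)\sqrt{sn}$. Thus some nonnegative unit vector $\y$ on $W$ satisfies
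\[
\sum_{v\in V(G')\setminus W}y(N_{G'}(v))^2\ge(1-\theta)sn,\qquad\text{where } y(S)=\sum_{u\in S}y_u .
\]

Call a set $S\subseteq W$ with $|S|\le s$ \emph{heavy} if $y(S)>(1-\frac1{9s})\sqrt s$. A heavy set has exactly $s$ elements and satisfies $\|\y-\one_S/\sqrt s\|<\frac13\sqrt{2/s}$. For distinct $s$-sets, the vectors $\one_S/\sqrt s$ are at distance at least $\sqrt{2/s}$. Hence at most one set is heavy.

Each term of the above sum is at most $s$, and is at most $s-\frac19$ unless $N_{G'}(v)$ is heavy. If $k$ vertices have a heavy neighborhood, then $(1-\theta)sn\le sn-(n-k)/9$. So $k\ge(1-\delta)n$, and we take $L$ to be the heavy set.
\end{proof}

The next lemma says that a vertex of $X$ is worth a fixed fraction less than a vertex of $R$.

\begin{lem}\label{lem:comp}
Given $s,t,D$, there are $\delta_0,\kappa>0$ with the following property for large $n$. Let $G$ be a $D$-degenerate graph of order $n$ with no $K_{s+1,t}$ subgraph, let $|X|\le\delta_0n$, and put $\rho=\rho(G)$. If $\Delta(F')<t$ and
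\[
\varphi_{F'}(\rho)>\varphi_{G[R]}(\rho)+(1-\kappa)\frac{|X|}{\rho},
\]
then $\rho(G[L]\nabla F')>\rho$.
\end{lem}

\begin{proof}
For small $\delta_0$ we have $n/2\le|R|\le\rho^2\le2Dn$. Since $\Delta(F)\le t+\delta_0n$, inequality \eqref{eq:deg} also gives $\rho(F)\le\rho/2$. By \eqref{eq:schur}, there is a nonnegative unit vector $\y$ on $L$ with $T_G(\rho)\y=\rho\y$. Put $h=\one^\T\y\ge1$. All entries of $T_G(\rho)$ are at least $|R|/\rho$, so
\begin{equation}\label{eq:y}
y_u\ge\frac{h|R|}{\rho^2}\ge\frac h{4D}\qquad(u\in L).
\end{equation}
Set $\kappa=1/(8D)$ and $\mathbf b=C^\T\y$. Then $b_v=h$ on $R$, and $0\le b_v\le(1-2\kappa)h$ on $X$.

Write $A(F)=A_0+E$, where $E$ records the $m\le(D+t)|X|$ edges of $F$ that meet $X$. For $Q=(\rho I-A(F))^{-1}$ and $Q_0=(\rho I-A_0)^{-1}$ we have
\[
Q=Q_0+Q_0EQ_0+Q_0EQEQ_0 .
\]
The entries of $Q_0\mathbf b$ lie in $[0,2h/\rho]$, so $\|EQ_0\mathbf b\|\le4mh/\rho$. Also $\|Q\|\le2/\rho$. Hence, for small $\delta_0$ and large $n$,
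\[
\frac{\mathbf b^\T Q\mathbf b}{h^2}\le\varphi_{G[R]}(\rho)+(1-2\kappa)\frac{|X|}\rho+\frac{8m}{\rho^2}+\frac{32m^2}{\rho^3}
\le\varphi_{G[R]}(\rho)+(1-\kappa)\frac{|X|}\rho .
\]
For $G'=G[L]\nabla F'$, it follows that
\[
\y^\T T_{G'}(\rho)\y=\y^\T A(G[L])\y+h^2\varphi_{F'}(\rho)>\y^\T T_G(\rho)\y=\rho .
\]
Now apply \eqref{eq:schur}.
\end{proof}

A vertex of $R$ is \emph{plain} if it has exactly two neighbors in $F$ and both lie in $R$. The other vertices of $F$ are \emph{special}, and they form the set $V^*$. The components of the subgraph induced by the plain vertices are paths, called \emph{threads}, and cycles, called \emph{rings}. Every ring is a component of $F$. Every thread connects two special vertices, which may coincide.

The \emph{length} of a thread or ring is its number of vertices. When we lengthen a thread or ring, the new vertices are always joined to $L$. A component of $F$ is \emph{clean} if all its vertices lie in $R$.

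\begin{lem}\label{lem:pump}
If $\G$ is definable, then there are computable integers $M\ge4$ and $p\ge1$ such that neither of the following operations affects membership in $\G$:

{\rm(i)} lengthening by $p$ a thread or ring of length at least $M$;

{\rm(ii)} adding $p$ clean components isomorphic to $B$, when at least $M$ such components are present.

\noindent If $\G$ is minor-closed, we may take $p=1$.
\end{lem}

\begin{proof}
Let $a$ bound the number of classes in Lemma \ref{lem:cour} for $b=s$ and $b=s+2$. For (i), let $Y_k$ be a path with $k$ internal vertices, each joined to $L$, whose boundary consists of $L$ and the two ends. For (ii), let $Y_k$ consist of $k$ copies of $B$ joined to the boundary $L$. In both cases, if $Y_i$ and $Y_j$ are equivalent, then so are $Y_{i+1}$ and $Y_{j+1}$. Two of $Y_1,\ldots,Y_{a+1}$ are equivalent, so $Y_k$ is equivalent to $Y_{k+a!}$ for all $k\ge a$. Take $M=a+3$ and $p=a!$.

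The last assertion holds because $\Gamma\oplus Y_k$ is a minor of $\Gamma\oplus Y_{k+1}$, which is a minor of $\Gamma\oplus Y_{k+a!}$.
\end{proof}

From now on, a thread or ring is \emph{long} if its length is at least $M$.

We next determine exactly how $T_G(x)$ depends on the lengths. Write $x=z+z^{-1}$ with $0<z<1$. Since $\det(xI-A(P_m))=(z^{-m-1}-z^{m+1})/(z^{-1}-z)$, the $(1,1)$ and $(1,m)$ entries of $(xI-A(P_m))^{-1}$ are
\[
\alpha_m=\frac{z(1-z^{2m})}{1-z^{2m+2}}\qquad\text{and}\qquad\beta_m=\frac{z^m(1-z^2)}{1-z^{2m+2}} .
\]
Taking a Schur complement shows that the $V^*\times V^*$ block of $(xI-A(F))^{-1}$ is $S^{-1}$, where
\begin{equation}\label{eq:S}
S=xI-A(F[V^*])-\sum\Big(\alpha_m(\e_u\e_u^\T+\e_v\e_v^\T)+\beta_m(\e_u\e_v^\T+\e_v\e_u^\T)\Big).
\end{equation}
The sum has one term for each thread, where $m$ is its length and $u,v$ are the special vertices it connects.

Put $g_v=d_F(v)-2$; the vector $\g$ vanishes outside $V^*$. Let $U$ be the $V^*\times L$ matrix with entries $U_{vu}=C_{uv}-1+g_v/(x-2)$, and put
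\[
T_0=A(G[L])+\frac{\one\one^\T U+U^\T\one\one^\T}{x-2}-\frac{\one^\T\g}{(x-2)^2}J .
\]
Neither $U$ nor $T_0$ depends on the rings or on the lengths of the threads.

\begin{lem}\label{lem:thread}
Suppose that $\Delta(F)$ is bounded and $x$ is large. Then
\begin{equation}\label{eq:T}
T_G(x)=\frac{|F|}{x-2}J+T_0+U^\T S^{-1}U .
\end{equation}
Moreover, let $\mathbf f$ be a vector on $V^*$ with bounded entries. Lengthening a thread between $u$ and $v$ from $m$ to $m+1$ changes $\mathbf f^\T S^{-1}\mathbf f$ by
\begin{equation}\label{eq:step}
-2f_uf_vz^{m+2}+O(z^{m+3}),
\end{equation}
where the implied constant does not depend on $m$ or $|F|$.
\end{lem}

\begin{proof}
Extend $U$ by zero rows at the plain vertices. Since $(xI-A(F))\one=(x-2)\one-\g$, we have
\[
C^\T=U+\frac1{x-2}(xI-A(F))\one\one^\T .
\]
Substituting this into the definition of $T_G(x)$ gives \eqref{eq:T}.

Let $S'$ be the matrix \eqref{eq:S} after lengthening. The matrix $S-S'$ is supported on $\{u,v\}\times\{u,v\}$ and equals $-z^m(\e_u\e_v^\T+\e_v\e_u^\T)+O(z^{m+1})$. Both $S-xI$ and $S'-xI$ have bounded absolute row sums. Hence $S^{-1}\mathbf f$ and $S'^{-1}\mathbf f$ are both $z\mathbf f+O(z^2)$ entrywise. Now use $S'^{-1}-S^{-1}=S'^{-1}(S-S')S^{-1}$.
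\end{proof}

Applying \eqref{eq:T} to $K_1\nabla B$, with $\g=(d_B(v)-2)_{v\in V(B)}$, gives
\begin{equation}\label{eq:phi}
\varphi_B(x)=\frac{|B|}{x-2}+\frac{2e(B)-2|B|+\g^\T(xI-A(B))^{-1}\g}{(x-2)^2}.
\end{equation}
We can now prove the structural theorem.

\begin{thm}\label{thm:struct}
Let $\G$ be a definable class of $K_{s+1,t}$-minor-free graphs. There are constants $\varepsilon>0$ and $c$ with the following property for large $n$. Every $G\in SPEX(n,\G)$ with $\rho(G)\ge(1-\varepsilon)\sqrt{sn}$ has an $s$-set $L$ satisfying one of these conditions:

{\rm(A)} $F$ is the disjoint union of a graph $F_0$ of order at most $c$ and clean components $B$ of order at most $c$, all having the same rational function $\varphi_B/|B|$;

{\rm(B)} $F$ has at most $c$ special vertices.

\noindent If $\G$ is hereditary, then $X=\varnothing$, and $\varepsilon$, $c$ and the threshold for $n$ are computable. If $\G$ is minor-closed, then moreover $G=K_s\nabla F$.
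\end{thm}

The last assertion is due to Zhai, Fang and Lin \cite{ZFL1}. We include a short proof because we need a computable threshold.

\begin{proof}
Fix a small $\delta\le\delta_0$, and take $\varepsilon$ and $L$ from Lemmas \ref{lem:mader} and \ref{lem:stab}. Let $\rho$, $\y$ and $h$ be as in the proof of Lemma \ref{lem:comp}. Implied constants may depend on $\G$, but not on $\delta$ or $n$.

The graph $G[R]$ is $K_{1,t}$-minor-free, so Lemma \ref{lem:star} applies to its components. Let $F_X$ be the union of the components of $F$ that meet $X$. At most $t|X|$ edges join $X$ to $R$, so $F_X$ contains at most $t|X|$ components of $G[R]$. Consequently,
\begin{equation}\label{eq:FX}
F_X\text{ has }O(|X|)\text{ special vertices and }O(|X|)\text{ threads.}
\end{equation}

\begin{claim}\label{cl:res}
$F$ has a long thread, a long ring, or $M$ isomorphic clean components of bounded order.
\end{claim}

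\begin{proof}
Suppose that no thread or ring is long. Then $|F_X|=O(|X|)$ by \eqref{eq:FX}, so $|F_X|\le n/2$ if $\delta$ is small. By Lemma \ref{lem:star}, the clean components have bounded order. Since $n$ is large, $M$ of them are isomorphic.
\end{proof}

Fix one of the objects in Claim \ref{cl:res}, choosing a long thread of $F_X$ if there is one, and call it the \emph{reservoir}. By Lemma \ref{lem:pump}, there is a constant $p'$, depending only on $\G$, such that any multiple of $p'$ vertices can be added to the reservoir without leaving $\G$.

\begin{claim}\label{cl:X}
$|X|=O(1)$. If $\G$ is hereditary, then $X=\varnothing$.
\end{claim}

\begin{proof}
First let $\G$ be hereditary. Add at least $|X|$ vertices to the reservoir. Then delete $X$ and all but $|X|$ of the new vertices. The result is an $n$-vertex member of $\G$. It contains $G[L]\nabla F'$, where $F'$ arises from $G[R]$ by deleting at most one edge and adding $|X|$ isolated vertices. Thus
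\[
\varphi_{F'}(\rho)\ge\varphi_{G[R]}(\rho)+|X|/\rho-O(\rho^{-2}).
\]
By Lemma \ref{lem:comp} and the extremality of $G$, we get $\kappa|X|\le O(1/\rho)$, so $X=\varnothing$.

Now consider the general case. Suppose that the reservoir is a thread $P$ of $F_X$. Shorten every other long thread of $F_X$ by a multiple of $p$ to a length in $[M,M+p)$, and put the removed vertices into $P$. This preserves $n$, $X$, $e(G[R])$ and membership in $\G$. In the resulting graph, let $Y$ be the piece with interior $V(F_X)\setminus V(P)$ whose boundary consists of $L$ and the two ends of $P$. If the reservoir is not in $F_X$, let $Y$ have interior $V(F_X)$ and boundary $L$. In both cases, the edges of $Y$ are those meeting its interior. By \eqref{eq:FX}, this interior has $O(|X|)$ vertices.

Let $Y'$ be a smallest piece equivalent to $Y$ with $|Y'|\equiv|Y|\pmod{p'}$. Then $|Y'|\le|Y|$, and $|Y'|=O(1)$ by Lemma \ref{lem:cour}. Add $|Y|-|Y'|$ vertices to the reservoir, and then replace $Y$ by $Y'$. We obtain an $n$-vertex member of $\G$. Its vertices outside $L$ and the interior of $Y'$ are all joined to $L$. They induce a graph $F'$ with
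\[
\Delta(F')<t,\qquad |F'|\ge|R|+|X|-O(1),\qquad e(F')\ge e(G[R])-O(|X|).
\]
Since $n=O(\rho^2)$, equation \eqref{eq:walk} gives
\[
\rho\big(\varphi_{F'}(\rho)-\varphi_{G[R]}(\rho)\big)\ge|X|-O(1)-O(|X|/\rho).
\]
By Lemma \ref{lem:comp}, the left side is at most $(1-\kappa)|X|$. Hence $|X|=O(1)$.
\end{proof}

It follows that $\Delta(F)$ is bounded. Also, $F_X$ and each clean component have boundedly many special vertices and threads. For a modification $G'$ of $G$ in which $G'-L$ has bounded degree, define
\[
\omega(G')=\frac{\y^\T T_{G'}(\rho)\y}{h^2}-\frac{|G'-L|}{\rho-2}.
\]
By \eqref{eq:schur}, every such $n$-vertex graph $G'\in\G$ satisfies $\omega(G')\le\omega(G)$. We record two facts.

(a) Changing the length of a long thread or ring by any amount, keeping it long, changes $\omega$ by $O(\rho^{-6})$. For a thread, apply Lemma \ref{lem:thread} with $\mathbf f=U\y$ and sum \eqref{eq:step} over $m\ge M\ge4$. For a ring there is no change.

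(b) Adding a clean component $B$ changes $\omega$ by $\varphi_B(\rho)-|B|/(\rho-2)$. By \eqref{eq:phi}, this is at most $-\rho^{-2}$ if $B$ is a tree, because $\|\g\|$ is bounded. It is at least $\frac12\rho^{-3}$ if $B$ is neither a tree nor a cycle, because then $e(B)\ge|B|$ and $\|\g\|\ge1$.

\begin{claim}\label{cl:bounded}
There are constants $c_1,c_2$ such that, if $|V^*|>c_1$, then every component of $F$ has order at most $c_2$.
\end{claim}

\begin{proof}
To \emph{reduce} $F$, shorten each long thread or ring by a multiple of $p$ to a length in $[M,M+p)$. This does not affect membership in $\G$, and the reduced components have bounded order. For a suitable $c_1$, therefore, at least $M+p+1$ clean components other than rings reduce to the same graph $B$. By applying Lemma \ref{lem:pump} to the reduced graph, we see that we may add $p$ copies of $B$, or delete any $p$ of these components, without leaving $\G$.

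Suppose that $B$ is not a tree. If the reduction removes at least $p|B|$ vertices, perform $|B|$ shortenings by $p$ and add $p$ copies of $B$. The order is unchanged, while $\omega$ increases by at least $\frac12\rho^{-3}-O(\rho^{-6})>0$. This is impossible, so the reduction removes fewer than $p|B|$ vertices.

Suppose that $B$ is a tree. If there is a long thread or ring, delete $p$ of the above components that do not contain it. They are trees, and their total order is a multiple of $p$. Lengthen the thread or ring by this number. Then $\omega$ increases by at least $\rho^{-2}-O(\rho^{-6})>0$, which is again impossible.

In both cases all threads and rings have bounded length, and the claim follows.
\end{proof}

If $|V^*|\le c_1$, then (B) holds. Otherwise, call a graph \emph{frequent} if it occurs at least $M+pc_2$ times as a clean component. For frequent $B$ and $B'$, Lemma \ref{lem:pump} allows us to replace $p|B'|$ copies of $B$ by $p|B|$ copies of $B'$, and conversely. Neither exchange increases $\omega$, so $\varphi_B(\rho)/|B|=\varphi_{B'}(\rho)/|B'|$. Graphs of order at most $c_2$ give only finitely many rational functions $\varphi_B/|B|$, and distinct ones differ at every large argument. Hence all frequent graphs give the same function. The remaining components have bounded total order, which proves (A).

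The only constant above that is not computable is the bound on $|Y'|$, and it is not used for hereditary classes.

Finally, let $\G$ be minor-closed, and suppose that $u,u'\in L$ are distinct and nonadjacent. Enlarge the reservoir, contract one new vertex into $u$, and delete the other new vertices. This shows that $\G$ contains $G+uu'$ with at most one edge of $F$ deleted. The change in $\y^\T T_G(\rho)\y$ is $2y_uy_{u'}-O(\rho^{-2})$, which is positive by \eqref{eq:y}. This contradicts extremality, so $L$ is a clique.
\end{proof}

\section{Common lemmas for Theorems \ref{thm:main} and \ref{thm:def}}

Let $\G$ be as in Theorem \ref{thm:struct}, and fix any constant $c$. We now compare graphs $G\in\G$ that satisfy (A) or (B), whether or not they are extremal. For these graphs, $|X|\le c$ and $\Delta(F)\le c+t$.

In case (A), let $\lambda$ be the common function $\varphi_B/|B|$. The \emph{shape} of $G$ consists of $G[L\cup V(F_0)]$, $L$ and $\lambda$, and its \emph{length vector} $\mathbf m$ is empty. In case (B), let $\lambda(x)=1/(x-2)$. The shape consists of $G[L\cup V^*]$, $L$ and the list of pairs connected by the threads, and $\mathbf m=(m_1,\ldots,m_k)$ lists the lengths of these threads. There are finitely many shapes.

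\begin{lem}\label{lem:N}
There is a computable $x_0$, and for each shape there are computable integer polynomials $\Phi,\Psi$, with the following property. For every $G$ of that shape and every $x=z+z^{-1}\ge x_0$, the quotient
\[
N_G(x)=\frac{\Phi(z,z^{m_1},\ldots,z^{m_k})}{\Psi(z,z^{m_1},\ldots,z^{m_k})}
\]
has nonzero denominator, and
\begin{equation}\label{eq:N}
\operatorname{sign}\big(\rho(G)-x\big)=\operatorname{sign}\big(|G|-N_G(x)\big).
\end{equation}
\end{lem}

\begin{proof}
Write $T_G(x)=|G|\lambda(x)J+W$. In case (A), with $G_0=G[L\cup V(F_0)]$, we have $W=T_{G_0}(x)-|G_0|\lambda(x)J$. In case (B), equation \eqref{eq:T} gives $W=T_0+U^\T S^{-1}U-s\lambda(x)J$. In both cases $W=O(1)$, uniformly in $\mathbf m$. So $Z=xI-W$ is positive definite for large $x$.

The least eigenvalue of $xI-T_G(x)=Z-|G|\lambda(x)\one\one^\T$ has the same sign as $1-|G|\lambda(x)\one^\T Z^{-1}\one$. By \eqref{eq:schur}, we obtain \eqref{eq:N} with
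\begin{equation}\label{eq:Ndef}
N_G(x)=\frac1{\lambda(x)\,\one^\T Z^{-1}\one}.
\end{equation}
By \eqref{eq:S} and Cramer's rule, this number is computed from $z,z^{m_1},\ldots,z^{m_k}$ and rational constants by arithmetic operations that depend only on the shape. Since $S$ and $Z$ have bounded size and equal $xI+O(1)$, no division by zero occurs for large $x$, whatever $\mathbf m$ is. Carrying out these operations on fractions gives $\Phi$ and $\Psi$.
\end{proof}

Neither the order of $G$ nor the multiplicities of its components appear in the coefficients of $\Phi$ and $\Psi$. This is what allows an exact comparison with a single threshold for $n$.

\begin{lem}\label{lem:order}
There is a computable $n_1$, and for any two shapes there is a computable Presburger set $\Omega$, with the following property. If $G,G'$ have these shapes, length vectors $\mathbf m,\mathbf m'$ and the same order $n\ge n_1$, then $\rho(G)\ge\rho(G')$ if and only if $(\mathbf m,\mathbf m')\in\Omega$.
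\end{lem}

\begin{proof}
Put $x=\rho(G')\ge\sqrt{n-s-c}$. For large $n$, equation \eqref{eq:N} gives $N_{G'}(x)=n$. Hence $\rho(G)-\rho(G')$ has the sign of $N_{G'}(x)-N_G(x)$. This is the sign of
\[
(\Phi'\Psi-\Phi\Psi')\Psi\Psi'=\sum_{i=1}^ra_iz^{\ell_i(\mathbf m,\mathbf m')},
\]
where $\Phi',\Psi'$ belong to $G'$. The integers $a_i$ and the affine forms $\ell_i$, which have nonnegative integer coefficients, depend only on the two shapes.

Choose $n_1$ so large that $z\sum_i|a_i|<1$ for all pairs of shapes. Collect the terms with equal exponents. If all resulting coefficients vanish, the sum is zero. Otherwise, the nonzero coefficient with the least exponent has absolute value at least one, so its term outweighs all the others. Thus the sign is determined by which of the inequalities $\ell_i(\mathbf m,\mathbf m')\le\ell_j(\mathbf m,\mathbf m')$ hold. This is a Presburger condition.
\end{proof}

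\section{Proof of Theorem \ref{thm:main}}

A graph is a minor of some $K_{r,m}$ exactly when it has a vertex cover of size at most $r$. Hence $s+1$ is the least vertex cover number of an excluded minor. If $H$ attains this minimum, then $K_{s+1,t}$ has an $H$ minor for $t=|H|+\binom{s+1}2$. The class $\G$ is definable and contains $K_{s,n-s}$. So Theorem \ref{thm:struct} applies to all large extremal graphs, with computable constants, and we may take $p=1$ in Lemma \ref{lem:pump}.

Let $\F=\{F:K_s\nabla F\in\G\}$, which is a minor-closed class. We associate a \emph{test graph} with each pattern. For type (I), it is the union of $F_0$, $M$ copies of each $B_i$, and $\min\{j,M\}$ cycles of length $M$. For type (II), it is obtained by subdividing each $e_i$ exactly $M$ times. Every member of a pattern is a minor of a graph obtained from the test graph by the operations of Lemma \ref{lem:pump}. Therefore
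\begin{equation}\label{eq:test}
\text{a pattern is contained in $\F$ if and only if its test graph lies in $\F$.}
\end{equation}

\begin{lem}\label{lem:pattern}
There is a computable $c'$ with the following property for all $n$ above a computable threshold. If $K_s\nabla F\in SPEX(n,\G)$, then $F$ belongs to a pattern contained in $\F$ whose graphs $F_0$ and $B_i$ have order at most $c'$, and for which $j<M$ or $j=\infty$.
\end{lem}

\begin{proof}
In each case below we find a pattern that contains $F$ and whose test graph is a minor of $F$. This suffices by \eqref{eq:test}.

In case (A), move into $F_0$ every component outside $F_0$ whose isomorphism type occurs there fewer than $M$ times. Equality of the functions $\varphi_B/|B|$ means equality of all the ratios $w^{(\ell)}(B)/|B|$. So we obtain a pattern of type (I) with $j=0$.

Now assume (B), and put $x=\rho(K_s\nabla F)$. The special vertices are those of degree other than two in $F$. Since $T_{K_s\nabla F}(x)=J-I+\varphi_F(x)J$, equation \eqref{eq:schur} shows that $F$ maximizes $\varphi_F(x)$ among the members of $\F$ of its order. Moving vertices among threads and rings, possibly creating or deleting rings, preserves $|F|$ and $e(F)$. By \eqref{eq:phi}, no such move within $\F$ increases
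\[
\Theta=\g^\T S^{-1}\g .
\]
Rings do not affect $\Theta$. For a thread between $u$ and $v$, the product $g_ug_v$ is a bounded nonzero integer. It is negative exactly when one of $u,v$ is a leaf and the other has degree at least three; call such a thread \emph{pendant}. By \eqref{eq:step}, lengthening a thread from $m$ to $m+1$ changes $\Theta$ by an amount of exact order $z^{m+2}$. The change is positive for pendant threads and negative for all others. All the moves below stay in $\F$, by Lemma \ref{lem:pump} and because $\F$ is minor-closed.

\medskip
\noindent{\bf Case 1.} \emph{There is a long pendant thread $P$.}

There is no ring, since moving all its vertices to $P$ would increase $\Theta$. Every non-pendant thread has length at most $M$, since otherwise moving one of its vertices to $P$ would increase $\Theta$. Suppose that two long pendant threads have lengths $m$ and $m'$ with $m\ge m'+2$. Moving one vertex from the longer to the shorter gains an amount of order $z^{m'+2}$ and loses $O(z^{m+1})$, a contradiction. Thus the lengths of the long pendant threads differ by at most one. Shorten all of them by the least of these lengths. This gives a bounded graph $F_0$ and a pattern of type (II) in which every $e_i$ is pendant.

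\medskip
\noindent{\bf Case 2.} \emph{There is no long pendant thread, but there is a long ring or there are $M$ isomorphic rings.}

Every thread has length less than $2M$. Indeed, a longer thread is not pendant. We could increase $\Theta$ by moving one of its vertices to a long ring or, if there is none, by using fewer than $M$ of its vertices to form another copy of the repeated ring. Let $B_1,\ldots,B_r$ be the cycles of length less than $M$ that occur at least $M$ times as rings. Let $j$ be the number of long rings if this number is less than $M$, and let $j=\infty$ otherwise. The remaining components form a bounded graph $F_0$, and we obtain a pattern of type (I).

\medskip
\noindent{\bf Case 3.} \emph{Neither of the previous cases holds.}

The rings have bounded total order. Suppose that two threads have lengths $m\ge m'>M$. Neither is pendant. Moving one vertex from the second to the first gains an amount of order $z^{m'+1}$ and loses $O(z^{m+2})$, a contradiction. So one thread contains all but boundedly many vertices of $F$. Shortening it to length two gives a bounded graph $F_0$ and a pattern of type (II) with $k=1$.
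\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
List all patterns that satisfy the bounds of Lemma \ref{lem:pattern} and are contained in $\F$. This list is finite, and it is computable by \eqref{eq:test}.

For a suitable $c$, all large graphs $K_s\nabla F$ with $F$ in a given listed pattern satisfy (A) or (B) and have a single shape. We use (A) for type (I) with $j=0$, and (B) otherwise. For type (I), the length vector is constant. For type (II), it is an affine function of the number $(n-s-|F_0|)/k$ of subdivisions. By Lemma \ref{lem:N}, graphs of the same large order from one pattern have the same spectral radius. The orders occurring in a pattern clearly form a Presburger set.

For each listed pattern, consider the set of large $n$ for which it has a member of order $n-s$ and no listed pattern yields a greater spectral radius. By Lemma \ref{lem:order}, this set is Presburger. By Lemma \ref{lem:pres}, we can compute a common period $q$ and threshold $n_0$ for all these sets. Let $\F_i$ be the union of the patterns whose set contains the integers $n\ge n_0$ with $n\equiv i\pmod q$. All listed patterns give members of $\G$, and by Lemma \ref{lem:pattern} they give all extremal graphs. The theorem follows.
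\end{proof}

\section{Proof of Theorem \ref{thm:def}}

\begin{proof}[\bf Proof of Theorem \ref{thm:def}]
Take $\varepsilon$ and $c$ from Theorem \ref{thm:struct}. Call $G\in\G$ a \emph{candidate} if, for some $L$, either it satisfies (A), or it satisfies (B) and has at most one ring of length at least $M+p$. A candidate is \emph{best} if no candidate of the same order has a greater spectral radius.

Moving a multiple of $p$ vertices between long rings, keeping them long, preserves membership in $\G$. By \eqref{eq:T} and \eqref{eq:schur}, it also preserves the spectral radius of a large graph satisfying (B). So every extremal graph covered by Theorem \ref{thm:struct} has the same order and spectral radius as some candidate. Conversely, every candidate of large order $n$ has spectral radius at least $\sqrt{s(n-s-c)}\ge(1-\varepsilon)\sqrt{sn}$.

For large $n$ there are therefore two possibilities. If candidates of order $n$ exist, then the best ones belong to $SPEX(n,\G)$. If none exists, then every $n$-vertex member of $\G$ has spectral radius less than $(1-\varepsilon)\sqrt{sn}$.

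We encode a candidate by one of finitely many \emph{types} and a vector of positive integers. In case (A), the type records the shape and the components $B$ that occur, and the vector lists their multiplicities. In case (B), the type records the shape, the ring lengths below $M+p$ that occur, and whether there is a longer ring. The vector then lists the thread lengths, the multiplicities of these rings, and the length of the longer ring if present. For each type, the order of the graph is an affine function of the vector with positive coefficients.

By Lemma \ref{lem:pump}, adding $p$ to a coordinate that is at least $M$ does not affect membership in $\G$. Hence the vectors of the candidates of each type form a Presburger set, which is found by testing finitely many graphs. By Lemma \ref{lem:order}, the vectors of the best candidates of large order also form a Presburger set for each type. Write these sets as finite unions of linear sets, using Lemma \ref{lem:pres}.

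Adding a nonzero period raises the order by a fixed positive integer. Let $q$ be a common multiple of these integers. If only finitely many best candidates have order in a given residue class modulo $q$, then (i) holds for that residue class. Otherwise, one of them lies in a linear set with a nonzero period. Repeatedly adding a suitable multiple of this period gives best candidates whose orders increase in steps of $q$. They form a linear sequence, so (ii) holds.

Every step is effective once the constants of Theorem \ref{thm:struct} are known. This proves the assertion about hereditary classes.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:series}]
In the linear sequence just constructed, the shape is fixed. Each entry $m_i$ of the length vector is either constant or at least $\eta n$, for some fixed $\eta>0$. Let $N$ be obtained from \eqref{eq:Ndef} by replacing $z^{m_i}$ with $0$ for all entries of the second kind. Then $N$ is a rational function of $z$ with rational coefficients.

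The matrices $S$ and $Z$ equal $xI+O(1)$, and $\lambda(x)=z+O(z^2)$. Hence $N=(1+O(z))/(sz^2)$, and the replacement changes \eqref{eq:Ndef} by $O(z^{\eta n-O(1)})$. At $x=spex(n,\G)$ we have $N_G(x)=n$ and $z=O(n^{-1/2})$, so $N=n+O(e^{-n})$.

Now $w=(sN)^{-1/2}=z+O(z^2)$ is a convergent power series in $z$ with rational coefficients. Inverting it gives $x=z+z^{-1}=w^{-1}+\sum_{j\ge0}c_jw^j$ with rational $c_j$. Substituting $N=n+O(e^{-n})$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:undec}}

A \emph{tile system} consists of tiles $1,\ldots,\nu$ and two binary relations $\mathcal R_1,\mathcal R_2$ on them. A \emph{tiling} is a map $f:\mathbb Z^2\to\{1,\ldots,\nu\}$ with $(f(a,b),f(a+1,b))\in\mathcal R_1$ and $(f(a,b),f(a,b+1))\in\mathcal R_2$ for all $a,b$.

\begin{lem}[Gurevich and Koryakov \cite{GK}]\label{lem:GK}
It is undecidable whether a given tile system has a doubly periodic tiling.
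\end{lem}

Tilings have been used before to prove undecidability results about graph classes; see, for example, \cite{CT}. Here we need an encoding in which excluded subdivisions enforce local rules.

Given a tile system, put $d=100\nu$ and
\[
k_1(i)=10\nu+2i,\quad k_2(i)=20\nu-2i,\quad k_3(i)=30\nu+2i,\quad k_4(i)=40\nu-2i .
\]
These $4\nu$ numbers are distinct and even, and they lie between $10\nu$ and $40\nu$. The four numbers belonging to one tile add up to $d$.

In any graph, a \emph{link from $u$ to $u'$ of widths $(k,k')$} is a set $\Lambda$ of $d+1$ vertices with the following properties. It induces $K_{d+1}$ minus a matching that covers $k+k'$ vertices. Of these vertices, $k$ are joined to $u$ and the other $k'$ to $u'$, where the \emph{terminals} $u,u'$ are distinct vertices outside $\Lambda$. No other edge leaves $\Lambda$. We admit only \emph{horizontal} links, of widths $(k_1(i),k_2(j))$ with $(i,j)\in\mathcal R_1$, and \emph{vertical} links, of widths $(k_3(i),k_4(j))$ with $(i,j)\in\mathcal R_2$.

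Two vertices of a link $\Lambda$ have at least $d-3$ common neighbors. A vertex in $\Lambda$ and a vertex outside it have at most $40\nu+1$. Hence distinct links are disjoint. A terminal has at least ten neighbors in its link, while a vertex of a link has at most one neighbor outside that link. So no terminal lies in a link.

A vertex $u$ is a \emph{node with tile $i$} if it has degree $d$ and is a terminal of four links, whose widths at $u$ are $k_1(i),\ldots,k_4(i)$. Let $\sigma(u)$ and $\tau(u)$ be the other terminals of the horizontal and the vertical link from $u$. Call a vertex $u$ \emph{good} if it lies in a link, or if $u$, $\sigma(u)$ and $\tau(u)$ are nodes and $\sigma(\tau(u))=\tau(\sigma(u))$.

Every vertex of a link is within distance two of both terminals. Hence whether $u$ is good depends only on its \emph{view}, the rooted graph formed by the edges with an end within distance six of $u$.

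\begin{lem}\label{lem:tile}
There is a nonempty $d$-regular graph whose vertices are all good if and only if there is a doubly periodic tiling.
\end{lem}

\begin{proof}
A doubly periodic tiling gives a tiling of a torus $\mathbb Z_m^2$ with $m\ge3$. Take its points as nodes, and join consecutive points by the links prescribed by their tiles.

Conversely, suppose that all vertices are good. Then every terminal is a node, and in particular nodes exist. Each node has exactly one incoming and one outgoing link of each kind. So $\sigma$ and $\tau$ are commuting permutations of the finite set of nodes. Fix a node $u$, and give $(a,b)$ the tile of $\sigma^a\tau^b(u)$. Since a width determines its tile, this is a doubly periodic tiling.
\end{proof}

Let $\mathbb O$ be the family of connected graphs $H$ with $\Delta(H)\le d$ that have a vertex $v$ with three properties: all vertices are within distance nine of $v$, all vertices within distance eight of $v$ have degree $d$, and $v$ is not good in $H$. This family is finite and computable.

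\begin{lem}\label{lem:rigid}
A $d$-regular graph $F$ contains no subdivision of a member of $\mathbb O$ if and only if all its vertices are good.
\end{lem}

\begin{proof}
If $v$ is not good in $F$, then the edges with an end within distance eight of $v$ form a member of $\mathbb O$.

Now suppose that all vertices of $F$ are good, and that $F$ contains a subdivision of some $H\in\mathbb O$ with distinguished vertex $v$. Identify $V(H)$ with the set of branch vertices. Call a branch vertex \emph{full} if it has degree $d$ in $H$. The subdivision uses every edge of $F$ at a full vertex. So a vertex of $F$ with three full neighbors is a branch vertex.

We first show that if a link $\Lambda$ of $F$ contains a branch vertex $u$ with $\operatorname{dist}_H(u,v)\le7$, then all vertices of $\Lambda$ and both terminals are branch vertices. The vertex $u$ and its neighbors in $H$ are full. The $d$ paths of the subdivision that start at $u$ have only $u$ in common, so at most two of them meet a terminal. The others end in $\Lambda$. Thus at most two vertices of $\Lambda$ are not full. Every vertex of $\Lambda$ and each terminal has at least ten neighbors in $\Lambda$, and hence at least three full neighbors, as required.

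Next, let $u$ be a branch vertex with $\operatorname{dist}_H(u,v)\le6$. We claim that all its neighbors in $F$ are branch vertices. We have just shown this if $u$ lies in a link. Otherwise, $u$ is a node. At least ten paths starting at $u$ enter each of its four links, and at most one of them reaches the other terminal. So each of these links contains a neighbor of $u$ in $H$, and the preceding paragraph applies to it.

It follows that no edge of $H$ at such a vertex $u$ is subdivided, and $u$ has the same neighbors in $H$ as in $F$. Hence $v$ has the same view in both graphs. Then $v$ is good in $H$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:undec}]
Put $\mathbb O'=\mathbb O\cup\{K_{1,d+1}\}$ and $\mathbb H=\{K_1\nabla H:H\in\mathbb O'\}$. After any one vertex is deleted from a subdivision of $K_1\nabla H$, a subdivision of $(K_1\nabla H)-u$ remains for some $u$. The graph $(K_1\nabla H)-u$ contains $H$. Therefore
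\begin{equation}\label{eq:cone}
K_1\nabla F\in\mathbb H_{\rm sub}\quad\text{if and only if}\quad F\in\mathbb O'_{\rm sub}.
\end{equation}

The class $\mathbb H_{\rm sub}$ contains all stars. Its members have no $K_{2,d+2}$ subgraph, since $K_{2,d+2}$ is a subdivision of $K_1\nabla K_{1,d+1}$. So Lemmas \ref{lem:mader}, \ref{lem:stab} and \ref{lem:comp} apply, with $s=1$ and $t=d+2$, to every large extremal graph $G$. The members of $\mathbb O'$ have no isolated vertices, so \eqref{eq:cone} gives $K_1\nabla(G[R]\cup|X|K_1)\in\mathbb H_{\rm sub}$. Lemma \ref{lem:comp} now forces $X=\varnothing$, in agreement with \cite{SWY}.

Thus $G=K_1\nabla F$ with $\Delta(F)\le d$. For $\rho=\rho(G)$, equation \eqref{eq:schur} gives
\[
\rho=\varphi_F(\rho)\le\frac{n-1}{\rho-d},
\]
with equality exactly when $F$ is $d$-regular. Hence, for large $n$,
\[
spex(n,\mathbb H_{\rm sub})\le\tfrac12\big(d+\sqrt{d^2+4n-4}\big),
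\]
with equality if and only if $\mathbb O_{\rm sub}$ contains a $d$-regular graph of order $n-1$. The class $\mathbb O_{\rm sub}$ is closed under disjoint unions. By Lemmas \ref{lem:tile} and \ref{lem:rigid}, equality therefore holds for infinitely many $n$ exactly when the tile system has a doubly periodic tiling. Lemma \ref{lem:GK} completes the proof.
\end{proof}

\begin{remark}
For the minor-closed classes of Theorem \ref{thm:main}, the same question is decidable. The number $x=\frac12(d+\sqrt{d^2+4n-4})$ satisfies $n=x^2-dx+1$. So it suffices to compare $N_G(x)$ with $x^2-dx+1$ along each extremal pattern, as in Lemma \ref{lem:order}.
\end{remark}

\end{document}
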